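\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\I}{\mathcal I}

\begin{document}

\title[The restricted quantum group of type $G_2$]
{A Short Construction of the Restricted Two-parameter Quantum Group
of Type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Wang that the restricted
two-parameter quantum group $\fu_{r,s}(G_2)$ is a pointed Hopf algebra of
dimension $\ell^{16}$ and, under an arithmetic condition, a Drinfel'd double
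with a ribbon element. The relations among the root vectors are obtained by
bracketing one Serre relation six times. The PBW basis, the centrality of the
$\ell$th powers and the Hopf ideal property then follow by comparing degrees
in the plane. Neither braid group actions nor the theory of Lyndon words is
used. We also find the exact condition for the defining ideal to be a Hopf
ideal, and recover the classification of isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's small quantum groups \cite{L} are basic examples of
finite-dimensional pointed Hopf algebras. Benkart and Witherspoon \cite{BW}
constructed two-parameter analogues in type $A$, and Hu and Wang \cite{HW}
did so in type $G_2$, starting from the algebra $U_{r,s}(G_2)$ of Hu and Shi
\cite{HS}. In each case the main task is to show that suitable powers of the
quantum root vectors are central and generate a Hopf ideal.

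In \cite{HW} the PBW basis is taken from Kharchenko's theory \cite{K}, and
this task is carried out through closed formulas for the commutators of
powers of root vectors with the generators. A second approach moves the
question to the simple roots by Lusztig's isomorphisms, as in \cite{DK} and,
for general diagonal braidings, in \cite{H2,A2}. One can also pass between
one and two parameters by twisting \cite{HP,MT}. These approaches require the
construction of the isomorphisms, which is laborious in type $G_2$ (see
\cite[\S3]{HS}). The work closest to ours is that of Pogorelsky
\cite[\S3]{P}; see also \cite[\S4.2]{A1}. Using Kharchenko's theory, she
determines PBW generators in type $G_2$. She finds their heights in the
Nichols algebra by checking, root by root, that certain iterated brackets
vanish.

Throughout, $\K$ is any field, $r,s\in\K^\times$, $q=rs^{-1}$, and
\begin{equation}\label{hyp}
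q^4\ne1,\qquad q^6\ne1.
\end{equation}
These are the restrictions of \cite{HW}, where $q^3\ne1\ne q^4$ is assumed
at the outset and $q^2-q+1\ne0$ in the proof of Lemma 3.1(8). With the
notation of Section 2, we prove the following.

\begin{theorem}\label{main}
Let $r,s$ be roots of unity, and let $\ell$ be the least common multiple of
their orders.

$(1)$ The elements $E_\al^\ell$, $F_\al^\ell$ $(\al$ a positive root$)$,
$\om_i^\ell-1$ and $\om_i'^{\,\ell}-1$ are central in $U_{r,s}(G_2)$. The
quotient $\fu_{r,s}(G_2)$ by the ideal $\I$ that they generate has dimension
$\ell^{16}$.

$(2)$ $\I$ is a Hopf ideal if and only if $3\nmid\ell$ and $q$ has order
$\ell$. In that case $\fu_{r,s}(G_2)$ is pointed.

$(3)$ Assume the conditions in $(2)$, and let $\fb$ be the Hopf subalgebra
generated by the $e_i$ and $\om_i$. Then $D(\fb)$ has a ribbon element. If
$r=\theta^m$ and $s=\theta^n$, with $\theta$ of order $\ell$ and
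$\gcd(3(m^2+mn+n^2),\ell)=1$, then $\fu_{r,s}(G_2)\cong D(\fb)$, so
$\fu_{r,s}(G_2)$ is a ribbon Hopf algebra.
\end{theorem}

This comprises Theorems 3.2, 3.12, 5.2, 6.7 and Corollary 6.8 of \cite{HW}.
The condition that $q$ have order $\ell$ is not stated in Theorem 3.12
there, but it is used in the proof of Lemma 3.11, and it is part of the
later definition in \cite{HX}. By (2) it cannot be dropped: for $\ell=10$,
$r=\theta^3$ and $s=\theta$, the ideal $\I$ is not a Hopf ideal.

The only substantial computation in our proof is Lemma \ref{rel}. Its
relations are known \cite[Lemma 3.1]{HW}, and they have the shape found by
Levendorskii and Soibelman \cite{LS}. Ordering rank two root vectors by
slope, with a triangular coproduct, is an idea from \cite{H1}, and the use
of iterated brackets comes from \cite{P}. The simplification is that, once
the $f_i$ are placed at the two ends of the list of root vectors, a single
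degree estimate proves centrality. Centrality and one linear independence
lemma then identify the positive part of $\I$ with the radical of the Hopf
pairing, so the coproduct of $E_\al^\ell$ never has to be found for
nonsimple $\al$. From the literature we use only facts that do not depend on
the type: the double construction, two lemmas on coradicals, and the ribbon
criterion of \cite{KR}.

Section 2 establishes the PBW basis, and Section 3 proves parts (1) and (2).
Isomorphisms are classified in Section 4. Sections 5 and 6 prove part (3).
The last three sections follow the plan of \cite{BW,HW} (see also
\cite{Bu}), shortened by the knowledge of the radical.

\section{The algebra $U_{r,s}(G_2)$ and its PBW basis}

\subsection{The two-parameter quantum group}
Let $Q=\mathbb Z\al_1\oplus\mathbb Z\al_2=\mathbb Z^2$, and let $\chi$ be
the bicharacter on $Q$ with
\[
\bigl(\chi(\al_i,\al_j)\bigr)_{i,j}=
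\begin{pmatrix}q&s^3\\ r^{-3}&q^3\end{pmatrix}.
\]
For homogeneous elements of a $Q$-graded algebra, with degrees $|a|$ and
$|b|$, write $\chi(a,b)=\chi(|a|,|b|)$ and $[a,b]=ab-\chi(a,b)ba$. Then
\begin{equation}\label{leib}
[a,bc]=[a,b]c+\chi(a,b)\,b[a,c],\qquad
[ab,c]=a[b,c]+\chi(b,c)\,[a,c]b.
\end{equation}

The algebra $U=U_{r,s}(G_2)$ has generators $e_i$, $f_i$ of degrees $\al_i$,
$-\al_i$, and commuting invertible generators $\om_i$, $\om_i'$ of degree
$0$ $(i=1,2)$. Put $\om_\mu=\om_1^{\mu_1}\om_2^{\mu_2}$, define $\om_\mu'$
likewise, and let $(r_1,s_1)=(r,s)$, $(r_2,s_2)=(r^3,s^3)$. Set $y_0=e_2$
and $y_{k+1}=[e_1,y_k]$. The relations are
\begin{gather*}
\om_\mu a=\chi(\mu,|a|)\,a\om_\mu,\qquad
a\om'_\mu=\chi(|a|,\mu)\,\om'_\mu a\qquad(a\text{ homogeneous}),\\
e_if_j-f_je_i=\delta_{ij}\frac{\om_i-\om_i'}{r_i-s_i},\qquad
y_4=0,\qquad [y_1,y_0]=0,
\end{gather*}
together with those obtained from the last two by reversing all words,
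replacing $e_i$ by $f_i$, and exchanging $r$ and $s$. The $\om_i$, $\om_i'$
are group-like, and
\[
\Delta e_i=e_i\ot1+\om_i\ot e_i,\qquad
\Delta f_i=1\ot f_i+f_i\ot\om_i'.
\]
The exchange $e_i\leftrightarrow f_i$, $\om_i\leftrightarrow\om_i'$ defines
a linear bijection $\tau:U_{s,r}(G_2)\to U_{r,s}(G_2)$ that reverses
products and coproducts. All our hypotheses are symmetric in $r$ and $s$.

Let $U^+$ and $U^-$ be the algebras defined by the $e_i$, respectively the
$f_i$, and their two Serre relations. Put
$\mathcal B=U^+\rtimes\langle\om_1,\om_2\rangle$ and
$\mathcal B'=U^-\rtimes\langle\om_1',\om_2'\rangle$. There is a pairing
$\mathcal B'\times\mathcal B\to\K$ with
$\langle f_i,e_j\rangle=\delta_{ij}/(s_i-r_i)$ and
\begin{gather}
\langle gh,a\rangle=\sum\langle g,a_{(1)}\rangle\langle h,a_{(2)}\rangle,
\qquad
\langle g,ab\rangle=\sum\langle g_{(2)},a\rangle\langle g_{(1)},b\rangle,
\label{pair}\\
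\langle F\om'_\nu,E\om_\mu\rangle=\chi(\mu,\nu)\langle F,E\rangle
\qquad(F\in U^-,\ E\in U^+),\label{split}
\end{gather}
where $\langle F,E\rangle=0$ unless $|F|=-|E|$. The Hopf algebra $U$ is the
associated double: multiplication $\mathcal B\ot\mathcal B'\to U$ is
bijective, and
\begin{equation}\label{cross}
\sum\langle g_{(1)},a_{(1)}\rangle\,g_{(2)}a_{(2)}
=\sum a_{(1)}g_{(1)}\,\langle g_{(2)},a_{(2)}\rangle
\qquad(g\in\mathcal B',\ a\in\mathcal B).
\end{equation}
See \cite[Proposition 2.3, Theorem 2.5]{HS}. These facts hold over any
field. Indeed, without the Serre relations they hold for every bicharacter
\cite[\S4]{H2}. The Serre elements are skew-primitive \cite[Lemma A.1]{AS},
so by \eqref{pair} they lie in the radicals and can be factored out.

For $x\in U^+$ write $\Delta x=\sum x'\om_{|x''|}\ot x''$ and put
$\uD x=\sum x'\ot x''$. Then $\uD$ is an algebra map for the product
$(a\ot b)(c\ot d)=\chi(b,c)\,ac\ot bd$. Let $e_j\ot\partial_jx$ and
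$\partial'_jx\ot e_j$ be the components of $\uD x$ whose left, respectively
right, factor has degree $\al_j$. Taking $g=f_j$ in \eqref{cross} gives
\begin{equation}\label{comm}
(r_j-s_j)(xf_j-f_jx)=(\partial'_jx)\,\om_j-\om'_j\,\partial_jx .
\end{equation}

Let $J=\{x\in U^+\mid\langle U^-,x\rangle=0\}$. By \eqref{pair} and
\eqref{split}, $J$ is a graded ideal, it does not contain $1$, $e_1$ or
$e_2$, and
\begin{equation}\label{coid}
\uD J\subseteq J\ot U^++U^+\ot J .
\end{equation}
Since $\langle f_jF,x\rangle=\langle f_j,e_j\rangle\langle
F,\partial_jx\rangle$, a homogeneous $x$ of nonzero degree with
$\partial_1x=\partial_2x=0$ lies in $J$. By \eqref{comm} this applies when
$x$ is central in $U$. In the same way, taking $a=e_j$ in \eqref{cross}, a
central homogeneous element of $U^-$ of nonzero degree pairs trivially with
$U^+$.

\subsection{The convex PBW basis}
Put $z=[y_2,y_1]$. We list the root vectors $X_i=E_{\be_i}$ by increasing
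slope of their degrees $\be_i$, with their names in \cite{HW}:
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
X_i&e_1&y_3&y_2&z&y_1&y_0\\
\be_i&(1,0)&(3,1)&(2,1)&(3,2)&(1,1)&(0,1)\\
&E_1&E_{1112}&E_{112}&E_{11212}&E_{12}&E_2
\end{array}
\]
Let $F_\al$ be the image under $\tau$ of $E_\al\in U_{s,r}(G_2)$. The scalar
$t_i=\chi(\be_i,\be_i)$ equals $q$ for odd $i$ and $q^3$ for even $i$. By
\eqref{hyp}, its order $N_i\le\infty$ satisfies
\begin{equation}\label{orders}
N_i\ge5\quad(i\text{ odd}),\qquad N_i\ge3\quad(i\text{ even}).
\end{equation}
Let $A_{i,j}$ be the unital subalgebra generated by the $X_k$ with $i<k<j$.
Write $A_{<i}=A_{0,i}$ and $A_{>i}=A_{i,7}$.

\begin{lemm}\label{rel}
For $1\le i<j\le6$ we have $[X_i,X_j]\in A_{i,j}$. Moreover $[y_2,y_0]$ is a
nonzero multiple of $y_1^2$, and $[y_3,y_1]$ and $[e_1,z]$ are nonzero
multiples of $y_2^2$.
\end{lemm}

\begin{proof}
Replace the product $ab$ of elements of degrees $\mu,\nu$ by
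$s^{-3\mu_1\nu_2}ab$, and $(r,s)$ by $(q,1)$. This only multiplies each
bracket by a nonzero scalar, so we may assume $s=1$. Then
$\chi(y_i,y_j)=q^{ij-3j+3}$, and $D=[e_1,\cdot\,]$ satisfies
$D(y_iy_j)=y_{i+1}y_j+q^iy_iy_{j+1}$. Applying $D$ four times to the Serre
relation $y_1y_0-q^3y_0y_1=0$, and using $y_4=0$, we get in turn
\begin{align*}
y_2y_0-q^3y_0y_2&=(q^3-q)\,y_1^2,\\
y_3y_0-q^3y_0y_3&=w:=(q^3-q^2-q)\,y_2y_1+(q^4+q^3-q^2)\,y_1y_2,\\
y_3y_1-q^3y_1y_3&=\kappa\,y_2^2,\qquad \kappa:=q(q^3-1)/(q+1),\\
(1+q^2)(y_3y_2-q^3y_2y_3)&=0.
\end{align*}
These give $[y_2,y_0]$, $[y_3,y_0]$, $[y_3,y_1]$ and $[y_3,y_2]=0$. Since
$z=y_2y_1-q^2y_1y_2$, we also have $Dz=[y_3,y_1]=\kappa y_2^2$. Applying
$[\,\cdot\,,y_0]$ to the third identity gives
\begin{align*}
0&=\kappa(q^3-q)(y_2y_1^2+q^3y_1^2y_2)-q^3(wy_1-y_1w)\\
&=q^2(q^2-q+1)\bigl(y_2y_1^2-(q^2+q^3)y_1y_2y_1+q^5y_1^2y_2\bigr).
\end{align*}
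The last factor is $zy_1-q^3y_1z=[z,y_1]$, which therefore vanishes. Apply
$D$ to it and use $y_2^2y_1-q^4y_1y_2^2=y_2z+q^2zy_2$:
\[
0=\kappa(y_2z+q^2zy_2)-q^3(y_2z-zy_2)
=-\frac{q(1+q^2)}{1+q}\,(y_2z-q^3zy_2).
\]
Thus $[y_2,z]=0$. Finally, \eqref{leib} gives $[y_3,z]\in\K y_2^3$ and
$[z,y_0]\in\K y_1^3$. The other six brackets are definitions or Serre
relations.
\end{proof}

\begin{lemm}\label{cop}
For $1\le i\le 6$, \ $\uD X_i\in X_i\ot1+1\ot X_i+A_{<i}\ot A_{>i}$.
\end{lemm}

\begin{proof}
We use the identities
\[
[a\ot b,c\ot1]=\chi(b,c)\,[a,c]\ot b,\qquad
[1\ot b,c\ot d]=\chi(b,c)\,c\ot[b,d].
\]
Induction on $k$ gives
$\uD y_k\in y_k\ot1+1\ot y_k+\sum_{j=1}^k\K\,e_1^j\ot y_{k-j}$, so only $z$
remains. Write $\uD y_2=1\ot y_2+u$ and $\uD y_1=y_1\ot1+v$, where $u$ and
$v$ lie in the subalgebra $C=A_{<4}\ot A_{>4}$. Then
\[
\uD z=[u,y_1\ot1]+[1\ot y_2,v]+[u,v].
\]
The three terms lie in $z\ot1+C$, $1\ot z+C$ and $C$ respectively, because
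$[e_1^j,y_1]\in A_{<4}$ by \eqref{leib}, and $[y_2,y_0]\in A_{>4}$.
\end{proof}

\begin{lemm}\label{indep}
The monomials $X_6^{n_6}\cdots X_1^{n_1}$ with $0\le n_i<N_i$ are linearly
independent modulo $J$.
\end{lemm}

\begin{proof}
Let $a\in A_{>i}$. By Lemma \ref{cop}, each right factor in $\uD(aX_i^n)$ is
a product of copies of $X_i$ and homogeneous elements of $A_{>i}$. The
nonzero degrees in $A_{>i}$ have larger slope than $\be_i$, so they cannot
occur in such a product of degree $\be_i$. The component with right degree
$\be_i$ is therefore that of $(a\ot1)(X_i\ot1+1\ot X_i)^n$, namely
\[
(1+t_i+\dots+t_i^{n-1})\,aX_i^{n-1}\ot X_i .
\]
The coefficient is nonzero for $0<n<N_i$. By \eqref{coid} and induction on
$d$, we obtain:
\begin{itemize}
\item[$(*)$] if $X_i\notin J$ and $\sum_{n=0}^da_nX_i^n\in J$, with $d<N_i$
and $a_n\in A_{>i}$, then all $a_n\in J$.
\end{itemize}
In particular $X_i\notin J$ implies $X_i^2\notin J$. Now $e_1,e_2\notin J$,
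and $y_1\notin J$ because $\partial_1y_1=(1-q^{-3})e_2$. Hence
$y_1^2\notin J$, so $y_2\notin J$ by Lemma \ref{rel}. Then $y_2^2\notin J$,
so $y_3,z\notin J$ by the same lemma. Thus $(*)$ applies for every $i$, and
descending induction on $i$ finishes the proof.
\end{proof}

\begin{theorem}\label{pbw}
The monomials $X_6^{n_6}\cdots X_1^{n_1}$ $(n_i\ge0)$ form a basis of $U^+$,
and the monomials $F_{\be_1}^{n_1}\cdots F_{\be_6}^{n_6}$ form a basis of
$U^-$.
\end{theorem}

\begin{proof}
By Lemma \ref{rel} and \eqref{leib}, $[X_i,A_{>i}]\subseteq A_{>i}$. Hence
$A_{>i-1}=\sum_nA_{>i}X_i^n$, and the monomials span. If $r,s$ are
indeterminates, then all $N_i=\infty$ and the monomials are independent by
Lemma \ref{indep}. Each graded piece of $U^+$ is the cokernel of a finite
matrix of Laurent polynomials in $r,s$, so its dimension cannot decrease
under specialization. The monomials are therefore a basis in all cases. For
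$U^-$, apply $\tau$.
\end{proof}

\section{The restricted quantum group}

From now on $r$ and $s$ generate a subgroup of $\K^\times$ of finite order
$\ell$. Thus $\chi^\ell=1$, each $N_i$ divides $\ell$, and $\ell\ne0$ in
$\K$.

\subsection{Central elements}
We begin with a standard identity.

\begin{lemm}\label{ad}
Let $x,a$ be homogeneous, and let $t=\chi(x,x)$ have finite order $N$. Then
$[x,\cdot\,]^N(a)=x^Na-\chi(x,a)^Nax^N$.
\end{lemm}

\begin{proof}
We have $[x,\cdot\,]=L-R$, where $Lb=xb$ and $Rb=\chi(x,b)\,bx$. Since
$RL=tLR$, the quantum binomial formula gives $(L-R)^N=L^N+(-R)^N$. Now use
$\prod_{k=0}^{N-1}(-t^k)=-1$.
\end{proof}

\begin{theorem}\label{central}
The elements $E_\al^\ell$, $F_\al^\ell$, $\om_i^\ell$ and
$\om_i'^{\,\ell}$ are central in $U$.
\end{theorem}

\begin{proof}
Since $\chi^\ell=1$, the $\om_i^\ell$ and $\om_i'^{\,\ell}$ are central, and
$X_i^\ell$ commutes with all $\om_j$, $\om_j'$. Using $\tau$, it suffices to
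show that $X_i^\ell$ commutes with the $e_j$ and $f_j$. Extend the list of
root vectors by
\[
X_0=\om_2^{-1}f_2,\quad \be_0=(0,-1),\qquad
X_7=f_1\om_1'^{-1},\quad \be_7=(-1,0).
\]
For $2\le i\le6$, Lemma \ref{cop} gives $\partial_1'X_i=0$ and
$\partial_1X_i\in A_{>i}$. By \eqref{comm},
\[
[X_i,X_7]=(X_if_1-f_1X_i)\,\om_1'^{-1}\in\K\,\partial_1X_i\subseteq A_{i,7}.
\]
Likewise $[X_0,X_i]=\om_2^{-1}(f_2X_i-X_if_2)\in\K\,\partial_2'X_i\subseteq
A_{0,i}$ for $1\le i\le5$. Together with Lemma \ref{rel}, this shows that
\[
[X_i,X_j]\in A_{i,j}\qquad(0\le i<j\le7,\ \ j-i\le5).
\]

Fix such a pair with $i\ge1$. The map $[X_i,\cdot\,]$ preserves $A_{i,j}$,
so
\[
c:=[X_i,\cdot\,]^{N_i}(X_j)\in A_{i,j}.
\]
Let $\psi$ be the linear form with $\psi(\be_i)=1$ and $\psi(\be_{i+1})=0$.
The sum $\be_{k-1}+\be_{k+1}$ equals $3\be_k$ for odd $k$ and $\be_k$ for
even $k$. Hence the values of $\psi$ on $\be_{i+1},\be_{i+2},\dots$ are
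\[
0,-1,-3,-2,-3\quad(i\text{ odd}),\qquad 0,-1,-1,-2,-1\quad(i\text{ even}).
\]
So $\psi\le0$ on all degrees of $A_{i,j}$. On the other hand,
$\psi(N_i\be_i+\be_j)=N_i+\psi(\be_j)>0$ by \eqref{orders}. Thus $c=0$. By
Lemma \ref{ad}, $X_i^{N_i}X_j=\chi(\be_i,\be_j)^{N_i}X_jX_i^{N_i}$, and so
$X_i^\ell$ commutes with $X_j$.

The recursion for the $\be_k$ is unchanged when their order is reversed. The
same argument in the opposite algebra, with $\chi$ transposed, therefore
treats $i-5\le j<i$. Only the pairs $e_j^\ell$, $f_j$ remain. They commute
by \eqref{comm}, since
\[
\partial_je_j^\ell=\partial'_je_j^\ell=(1+t+\dots+t^{\ell-1})\,e_j^{\ell-1}=0,
\qquad t=\chi(\al_j,\al_j).\qedhere
\]
\end{proof}

\subsection{The Hopf ideal}
Let $\I$ be as in Theorem \ref{main}, and put $\fu=\fu_{r,s}=U/\I$. Write
$\fu^\pm$, $\fb$, $\fb'$ for the images of $U^\pm$, $\mathcal B$,
$\mathcal B'$, and $G$ for the group generated by the $\om_i,\om_i'$ in
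$\fu$. By Theorem \ref{pbw}, $U$ has the basis
\[
X_6^{n_6}\cdots X_1^{n_1}\,\om_\mu\om'_\nu\,
F_{\be_1}^{m_1}\cdots F_{\be_6}^{m_6}.
\]
By Theorem \ref{central}, the $X_i^\ell$, $F_\al^\ell$, $\om_i^{\pm\ell}$,
$\om_i'^{\,\pm\ell}$ thus generate a central polynomial and Laurent
polynomial algebra. Over it $U$ is free, on those monomials whose sixteen
exponents lie in $\{0,\dots,\ell-1\}$. These monomials form a basis of
$\fu$, which proves Theorem \ref{main}(1).

The conditions in Theorem \ref{main}(2) say exactly that $q^3$ has order
$\ell$, so that part is the following statement.

\begin{theorem}\label{hopf}
$\I$ is a Hopf ideal if and only if $q^3$ has order $\ell$. In that case
$\fu^+=U^+/J$, and $\fu$ is pointed with coradical $\K G$.
\end{theorem}

\begin{proof}
Suppose that $q^3$ has order $\ell$, so that all $N_i=\ell$. The $X_i^\ell$
are central, hence lie in $J$. The monomials with exponents less than $\ell$
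span $U^+$ modulo $\sum_iU^+X_i^\ell$, and by Lemma \ref{indep} they are
independent modulo $J$. Hence
\[
J=\sum_iU^+X_i^\ell=U^+\cap\I .
\]
Now \eqref{coid} gives $\Delta(X_i^\ell)\in\I\ot U+U\ot\I$. The same holds
for $F_\al^\ell$ by $\tau$, and clearly for $\om_i^\ell-1$ and
$\om_i'^{\,\ell}-1$. As $\varepsilon(\I)=0$, the quotient $\fu$ is a
bialgebra.

The filtration of $\fu$ by length in the $e_i,f_i$ is a coalgebra filtration
starting at $\K G$, so $\K G$ is the coradical \cite[Lemma 5.3.4]{M}. A map
that is convolution invertible on the coradical is convolution invertible
\cite[Lemma 5.2.10]{M}, so $\fu$ has an antipode. Bialgebra maps commute
with antipodes, so $\I$ is a Hopf ideal.

Conversely, suppose that $q^3$ has order $N<\ell$. Then
$\Delta(e_2^N)=e_2^N\ot1+\om_2^N\ot e_2^N$, and the two terms commute. In
the basis of $\fu\ot\fu$, the coefficient of $e_2^{\ell-N}\om_2^N\ot e_2^N$
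in the image of $\Delta(e_2^\ell)$ is $\ell/N\ne0$. So $\I$ is not a
coideal.
\end{proof}

In the remaining sections we assume that $q^3$ has order $\ell$.

\section{Hopf algebra isomorphisms}

The map $S\tau$ induces a Hopf algebra isomorphism
$\fu_{s,r}\to\fu_{r,s}$ with $e_i\mapsto-\bar f_i$, where
$\bar f_i=f_i\om_i'^{-1}$. For $g\in G$, let
$P_g=\{x\in\fu\mid\Delta x=x\ot1+g\ot x\}$.

\begin{lemm}\label{prim}
For $v=e_i$ or $\bar f_i$, put $g_v=\om_i$ or $\om_i'^{-1}$ respectively.
Then $P_{g_v}=\K(1-g_v)\oplus\K v$, and $P_g=\K(1-g)$ for all other $g$.
\end{lemm}

\begin{proof}
The coalgebra $\fu\cong\fb\ot\fb'$ is bigraded by the lengths in the $e_i$
and in the $f_i$. So it suffices to consider $0\ne x\in P_g$ of bidegree
$(m,n)\ne(0,0)$. The component of $\Delta x$ in bidegree $(m,0)\ot(0,n)$
determines $x$, by applying the counits of $\fb'$ and $\fb$. Hence $mn=0$,
and using $S\tau$ we may take $n=0$. Write $x=\sum_{h\in G}x_hh$ with
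$x_h\in\fu^+$. Then $\sum x_hh\ot h=x\ot1$, so $x\in\fu^+=U^+/J$. If
$m\ge2$, then $\partial_1x=\partial_2x=0$, which forces $x=0$. Thus $m=1$,
and the claim follows.
\end{proof}

\begin{theorem}
Let $(r',s')$ be a second pair satisfying our hypotheses. The Hopf algebra
isomorphisms $\fu_{r',s'}\to\fu_{r,s}$ are the following.

$(1)$ For $(r',s')=(r,s)$, the maps that fix $G$ pointwise and send
$e_i\mapsto a_ie_i$, $f_i\mapsto a_i^{-1}f_i$, with $a_i\in\K^\times$.

$(2)$ For $(r',s')=(s,r)$, the composites of $S\tau$ with the maps in $(1)$.
\end{theorem}

\begin{proof}
These maps are isomorphisms. Let $\varphi$ be any isomorphism; by dimension,
both pairs have the same $\ell$. The line $\K v$ is the only eigenline of
conjugation by $g_v$ in $P_{g_v}$ with eigenvalue different from $1$. So
$\varphi$ matches the four lines $\K v$ of the two algebras, and it
preserves the scalars $p_{vw}$ defined by $g_vwg_v^{-1}=p_{vw}w$.

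For $v\ne w$, we have $p_{vw}p_{wv}\ne1$ only for the pairs $\{e_1,e_2\}$
and $\{\bar f_1,\bar f_2\}$. Within either pair, $p_{vv}p_{vw}p_{wv}=1$ only
when $v$ has index $2$. After composing with $S\tau$ if necessary, $\varphi$
therefore preserves each $\om_i,\om_i'$ and rescales each $e_i,f_i$. Then
$r'^3=r^3$ and $s'^3=s^3$, so $(r',s')=(r,s)$ because $3\nmid\ell$. The
relation for $e_if_i-f_ie_i$ makes the scalars of $e_i$ and $f_i$ mutually
inverse.
\end{proof}

This is \cite[Theorem 4.5]{HW}, in which the cube root of unity equals $1$
since $3\nmid\ell$.

\section{The Drinfel'd double structure}

The double $D(\fb)$ is the coalgebra $\fb\ot(\fb^*)^{\rm cop}$, with the two
factors as subalgebras and with the relation \eqref{cross} for the
evaluation pairing.

\begin{theorem}\label{double}
Let $r=\theta^m$ and $s=\theta^n$, where $\theta$ has order $\ell$. If
$3(m^2+mn+n^2)$ is prime to $\ell$, then $\fu\cong D(\fb)$ as Hopf algebras.
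\end{theorem}

\begin{proof}
The central elements $E_\al^\ell$ and $F_\al^\ell$ lie in the radicals, and
$\chi^\ell=1$. So the pairing descends to $\fb'\times\fb$, and it gives a
Hopf algebra map $\fb'\to(\fb^*)^{\rm cop}$. Since $\fu\cong\fb\ot\fb'$ and
\eqref{cross} holds in $\fu$, it suffices to show that the pairing is
nondegenerate.

By \eqref{split} it is the tensor product of two pairings. The one on
$\fu^-\times\fu^+$ is nondegenerate, because $\fu^+=U^+/J$ and
$\dim\fu^-=\dim\fu^+$. The other is the bicharacter $\chi$ on $Q/\ell Q$.
Its matrix of exponents of $\theta$ is
\[
\begin{pmatrix}m-n&3n\\-3m&3(m-n)\end{pmatrix},
\]
whose determinant $3(m^2+mn+n^2)$ is invertible modulo $\ell$.
\end{proof}

\section{Integrals and the ribbon element}

Let $H$ be a finite-dimensional Hopf algebra, $\Lambda\ne0$ a left integral
of $H$, and $\lambda\ne0$ a right integral of $H^*$. The distinguished
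group-like elements $\gamma\in H^*$ and $g\in H$ are defined by
$\Lambda a=\gamma(a)\Lambda$ and $\xi\lambda=\xi(g)\lambda$, for $a\in H$
and $\xi\in H^*$. Kauffman and Radford \cite{KR} proved that $D(H)$ has a
ribbon element if and only if there are group-like elements $h\in H$ and
$\delta\in H^*$ with $h^2=g$, $\delta^2=\gamma$ and
\begin{equation}\label{kr}
S^2(a)=h\Bigl(\sum\delta^{-1}(a_{(1)})\,a_{(2)}\,\delta(a_{(3)})\Bigr)h^{-1}
\qquad(a\in H).
\end{equation}
Put $\rho=\frac12\sum_{i=1}^6\be_i=(5,3)$.

\begin{prop}\label{int}
For $H=\fb$ we have $g=\om_{2\rho}^{-1}$, $\gamma(e_i)=0$ and
$\gamma(\om_\mu)=\chi(\mu,2\rho)$.
\end{prop}

\begin{proof}
The element $x=X_6^{\ell-1}\cdots X_1^{\ell-1}$ spans the top degree of
$\fu^+$, so $e_ix=xe_i=0$. Its degree is congruent to $-2\rho$ modulo $\ell
Q$. Hence $\Lambda=\sum_{\mu\in Q/\ell Q}\om_\mu x$ is a left integral, with
$\Lambda e_i=0$ and $\Lambda\om_\mu=\chi(\mu,2\rho)\Lambda$.

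Let $\lambda(b)$ be the coefficient of $x$ when $b$ is expanded in the basis
of $\fb$. The only terms of coproducts of basis elements that have a factor
of top degree are $x\om_\mu\ot\om_\mu$ and $\om_{|x|}\om_\mu\ot x\om_\mu$,
in $\Delta(x\om_\mu)$. Thus $\lambda\xi=\xi(1)\lambda$ and
$\xi\lambda=\xi(\om_{|x|})\lambda$ for all $\xi\in\fb^*$.
\end{proof}

\begin{theorem}\label{ribbon}
$D(\fb)$ has a ribbon element.
\end{theorem}

\begin{proof}
Take $h=\om_\rho^{-1}$, and let $\delta$ be the character with
$\delta(e_i)=0$ and $\delta(\om_\mu)=\chi(\mu,\rho)$. By Proposition
\ref{int}, $h^2=g$ and $\delta^2=\gamma$. Both sides of \eqref{kr} are
algebra maps that fix the $\om_i$. They multiply $e_i$ by
$\chi(\al_i,\al_i)^{-1}$ and by $\chi(\al_i,\rho)^{-1}\chi(\rho,\al_i)^{-1}$
respectively. These scalars agree, since $\chi(\al_i,\rho)\chi(\rho,\al_i)$
equals $q^{10-9}$ for $i=1$ and $q^{18-15}$ for $i=2$.
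\end{proof}

Theorems \ref{double} and \ref{ribbon} give Theorem \ref{main}(3).

\end{document}
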